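\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pA}{\preccurlyeq_A}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\DeclareMathOperator{\Cov}{Cov}

\title{A Le Chatelier Principle for Complex-Balanced\\ Stochastic Chemical Reaction Networks}
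\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The direction in which a Stochastic Chemical Reaction Network (SCRN) responds to a change of parameters is usually found by coupling sample paths. This gives only sufficient conditions for comparing stationary distributions, and the coupling can fail to exist even for two ligands that compete for one receptor. We give necessary and sufficient conditions for comparing the product-form stationary distributions of complex-balanced SCRNs. Take any weakly reversible network of deficiency zero, any of its reactions and any polyhedral preorder. A finite test on the stoichiometry and the reaction graph decides whether speeding up that reaction raises the stationary distribution for all rate constants, all initial conditions and all monotone kinetics of product type. Similar tests cover arbitrary complex-balanced rate constants and changes of the initial condition. For a class of networks that includes the unimodular ones, the test for a single reaction is also exact for mass action kinetics alone, and it agrees with the test for the deterministic model. Outside this class, noise can reverse the deterministic response. We also show that, under mass action, the stationary mean of any complex-balanced SCRN lies within a fixed number of molecules of the deterministic equilibrium, uniformly in all parameters. The proofs rest on a correlation inequality that contains both the FKG inequality and several negative association theorems.

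\section{Introduction}

\subsection{Overview}

Stochastic Chemical Reaction Networks (SCRNs) are continuous-time Markov chains that record molecule counts in a well-mixed system. In applications the list of reactions is often known, while the rate constants are not. It is therefore valuable to know which effects of a parameter change are fixed by the network alone.

Campos et al.\ \cite{Campos} addressed this question with comparison theorems. They gave sufficient conditions for two SCRNs to have ordered sample paths, and deduced inequalities for first passage times and stationary distributions. They left open how monotonicity is related to the graph of the network. For stationary distributions, couplings of paths cannot give the whole answer, since a response can have a definite sign at steady state and the opposite sign at some finite time.

In this paper we answer the stationary question for complex-balanced networks. This class contains every detailed-balanced system and every weakly reversible network of deficiency zero, so it includes systems driven out of equilibrium. Their stationary distributions are product measures conditioned on the conservation laws. The conditioning couples the species, and the signs of responses cannot be read from the formula. We show that these signs are governed by a finite set of \emph{elementary moves}, the Graver basis of the stoichiometric lattice. A parameter change favors some of these moves. It raises the stationary distribution in a given preorder, for all initial conditions and all admissible kinetics, exactly when every favored move points upward. For a single rate constant in a network of deficiency zero, the moves that can be favored are identified by cuts of the reaction graph. The deterministic model obeys the same rule with a subset of the moves, the circuits.

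Section \ref{sec:scrn} recalls the model and Section \ref{sec:main} states the results. Section \ref{sec:examples} applies them to enzyme kinetics, to receptor--ligand networks of any size and to oligomerization. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conclusion} discusses what remains open.

\subsection{Related work}

The closest results are those of Campos et al.\ \cite{Campos}, which build on Massey \cite{Massey}, and those of Cappelletti, Cuniberti \& Siri \cite{CCS}, who allow more general relations and give conditions that a computer can check. Both papers treat networks that need not be complex balanced, and both compare whole paths. Their conditions are sufficient ones. Our conditions concern only stationary distributions, but they are necessary as well as sufficient, and they apply when no ordered coupling of paths exists. Chun \& Horowitz \cite{ChunHorowitz} use the product form to bound the size of responses in networks of deficiency zero. Grunberg \& Del Vecchio \cite{Grunberg} bound the error of the stationary linear noise approximation in terms of the volume.

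For deterministic networks, monotonicity and signs of responses have been studied by Angeli et al.\ \cite{Angeli}, Sontag \cite{Sontag}, Feliu \cite{Feliu} and Vassena \cite{Vassena}, among others. Chemnitz \cite{Chemnitz} relates sensitivities of Markov chains and reaction networks to their graphs. The role of circuits in our deterministic criterion follows the ripple theorem of Granot \& Veinott \cite{GranotVeinott} for convex network flows. Graver bases come from integer programming \cite{Graver}, and our bound on the stationary mean is modeled on the proximity theorems of that field \cite{Hochbaum}.

Our correlation inequality is proved by repeatedly folding a measure. Foldings on finite product spaces were studied by van den Berg \& Gandolfi \cite{BergGandolfi}, following Reimer. The idea of iterating them is due to Gandolfi \cite{Gandolfi}, who used it to reprove the FKG inequality \cite{FKG} and to give conditions for negative association. We fold by point reflections of $\Z^d$, which respect linear conservation laws, and we allow an arbitrary set of directions of monotonicity. For the single conservation law $\sum_i x_i=\text{constant}$, the inequalities we obtain go back to Efron \cite{Efron} and Joag-Dev \& Proschan \cite{JDP}.

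\subsection{Notation and Terminology}

We write $\Z_+=\{0,1,2,\dots\}$, and $e_1,\dots,e_d$ for the standard basis of $\R^d$. The inner product is $\inn{\cdot,\cdot}$. Inequalities, logarithms and the positive and negative parts $u^+,u^-$ of a vector $u=u^+-u^-$ are taken componentwise. We set $c^x=\prod_i c_i^{x_i}$ and $x!=\prod_i x_i!$. We write $u\sqsubseteq w$ if each $u_i$ lies in the closed interval between $0$ and $w_i$. A function $\phi:\Z\to\R_+$ is \textbf{log-concave} if its support is an interval and $\phi(n)^2\ge\phi(n-1)\phi(n+1)$ for all $n$. Distributions on subsets of $\Z^d$ are extended by zero.

\section{Stochastic Chemical Reaction Networks (SCRNs)}
\label{sec:scrn}

A network with $d$ species consists of a finite set $\Cs\subseteq\Z_+^d$ of \textbf{complexes} and a non-empty set of \textbf{reactions} $y\to y'$ between distinct complexes. These form a directed graph, whose connected components are the \textbf{linkage classes}. The network is \textbf{weakly reversible} if each linkage class is strongly connected. The reaction vectors $y'-y$ span the \textbf{stoichiometric subspace} $\Ls$ over $\R$ and the \textbf{stoichiometric lattice} $\LL$ over $\Z$. If there are $\ell$ linkage classes, the \textbf{deficiency} is $|\Cs|-\ell-\dim\Ls$. For $z\in\Z^d$, let
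\[
\X_z=(z+\LL)\cap\Z_+^d .
\]

An \textbf{admissible kinetics} is a family of non-decreasing functions $\rho_i:\Z\to\R_+$, $1\le i\le d$, with $\rho_i(n)>0$ exactly when $n\ge1$, and with $\rho_i(n)\to\infty$ as $n\to\infty$. Given positive rate constants $\kappa=(\kappa_{y\to y'})$, the reaction $y\to y'$ moves the SCRN from $x$ to $x+y'-y$ at rate
\[
\Lambda_{y\to y'}(x)=\kappa_{y\to y'}\prod_{i=1}^d\prod_{k=0}^{y_i-1}\rho_i(x_i-k).
\]
\textbf{Mass action kinetics} is the case $\rho_i(n)=n^+$. A chain started at $z$ stays in $\X_z$. When $\X_z$ is finite, the growth of $\rho_i$ at infinity is irrelevant, so Michaelis--Menten and Hill functions are allowed.

The rate constants $\kappa$ are \textbf{complex balanced} at $c\in(0,\infty)^d$ if
\begin{equation}\label{eq:cb}
\sum_{w:\,w\to y}\kappa_{w\to y}\,c^w=c^y\sum_{y':\,y\to y'}\kappa_{y\to y'}\qquad\text{for every }y\in\Cs .
\end{equation}
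We use three known facts.
\begin{enumerate}
\item[(F1)] If the network is weakly reversible and has deficiency zero, then every $\kappa$ is complex balanced at some $c$ \cite{Feinberg,Horn}.
\item[(F2)] Let $\kappa$ be complex balanced at $c$. The positive equilibria of the deterministic model $\dot\xi=\sum\kappa_{y\to y'}\xi^y(y'-y)$ are the $\xi>0$ with $\log\xi-\log c\perp\Ls$. If $z+\Ls$ contains a positive point, then it contains exactly one of them, denoted by $\xi_z$ \cite{HornJackson}.
\item[(F3)] Let $\kappa$ be complex balanced at $c$. For any admissible kinetics and non-empty $\X_z$, the SCRN has the stationary distribution \cite[Section 6]{ACK}
\begin{equation}\label{eq:product}
\pi_z(x)\propto\prod_{i=1}^d\phi_i(x_i),\quad x\in\X_z,\qquad\text{where }\ \phi_i(n)=\frac{c_i^n}{\rho_i(1)\cdots\rho_i(n)} .
\end{equation}
\end{enumerate}
Each $\phi_i$ is log-concave because $\rho_i$ is non-decreasing. Since $\rho_i\to\infty$, the distribution $\pi_z$ has all exponential moments and a finite mean jump rate, which excludes explosion (see \cite{ACKK}). We denote the mean of $\pi_z$ by $M_z\in\R_+^d$. A breve marks the corresponding objects for a second vector of rate constants $\breve\kappa$ and the same kinetics.

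If the chain is irreducible on $\X_z$, then $\pi_z$ is its unique stationary distribution there. Irreducibility is also the setting of \cite[Theorem 3.5]{Campos}. Otherwise, $\pi_z$ is a particular mixture of the stationary distributions of the closed classes in $\X_z$. Our theorems are statements about $\pi_z$ and hold in both cases. Individual closed classes are discussed in Remark \ref{rem:classes}.

\section{Main Results}
\label{sec:main}

We first introduce the combinatorial objects that appear in our conditions. We then state the comparison theorems, their consequences for the deterministic model, and the inequality behind them.

\subsection{Preorders, Elementary Moves and Cuts}

Let $A\in\R^{m\times d}$. As in \cite{Campos}, $x\pA x'$ means $A(x'-x)\ge0$, and a set $\Gamma\subseteq\Z_+^d$ is \textbf{increasing} if $x\in\Gamma$, $x'\in\Z_+^d$ and $x\pA x'$ imply $x'\in\Gamma$. We write $\pi\pA\breve\pi$ if $\pi(\Gamma)\le\breve\pi(\Gamma)$ for every increasing $\Gamma$. The sets $\{x:(Ax)_k\ge\lambda\}$ are increasing, so this implies the same order for the means.

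\begin{definition}
An \textbf{elementary move} is a $\sqsubseteq$-minimal element of $\LL\setminus\{0\}$. The set of elementary moves is denoted by $\G$. An elementary move is a \textbf{circuit} if no non-zero vector of $\Ls$ has a strictly smaller support.
\end{definition}

In words, an elementary move is an overall reaction that cannot be split into two overall reactions without cancellation. The set $\G=-\G$ is the Graver basis of $\LL$. It is finite by Dickson's lemma, and there are algorithms that compute it \cite{Sturmfels}. We call the network \textbf{unimodular} if $\LL$ is the integer kernel of a totally unimodular matrix. In that case every elementary move is a circuit \cite[Proposition 8.11]{Sturmfels}.

Suppose now that the deficiency is zero. By counting dimensions, each $g\in\Ls$ has a unique expression
\begin{equation}\label{eq:eta}
g=\sum_{y\in\Cs}\eta_y\,y
\end{equation}
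in which the $\eta_y$ sum to zero on every linkage class. For $T\subseteq\Cs$, let $\Phi_T(g)=\sum_{y\in T}\eta_y$. If $g$ is written as a sum of reaction vectors, then $\Phi_T(g)$ is the number of those reactions that enter $T$ minus the number that leave $T$.

\begin{definition}
Let $r=(s\to t)$ be a reaction in the linkage class $C$. A set $T\subseteq C$ with $t\in T$ and $s\notin T$ is an \textbf{$r$-cut} if every complex of $T$ can be reached from $t$ by a directed path within $T$, and every complex of $C\setminus T$ can be reached from $s$ by a directed path within $C\setminus T$. We set
\[
\G_r=\{g\in\G:\ \Phi_T(g)>0\text{ for some $r$-cut }T\}.
\]
\end{definition}

The finite set $\G_r$ depends only on the network and on $r$. We write $\kappa<_r\breve\kappa$ if $\kappa_r<\breve\kappa_r$ and all other rate constants agree.

\subsection{Stochastic Comparison Theorems}

Our main theorem determines the monotone effects of a single rate constant.

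\begin{theorem}\label{thm:rate}
Consider a weakly reversible network of deficiency zero, a reaction $r$ and a matrix $A\in\R^{m\times d}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Ag\ge0$ for every $g\in\G_r$.
\item[(ii)] $\pi_z\pA\breve\pi_z$ for all $\kappa<_r\breve\kappa$, all admissible kinetics and all $z\in\Z_+^d$.
\item[(iii)] $M_z\pA\breve M_z$ for all $\kappa<_r\breve\kappa$, all admissible kinetics and all $z\in\Z_+^d$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proofrate}. The cone generated by $\G_r$ is therefore the smallest cone for which such a comparison is true. The next theorem allows any deficiency and simultaneous changes of several rate constants.

\begin{theorem}\label{thm:tilt}
Consider a network and rate constants $\kappa,\breve\kappa$ that are complex balanced at $c,\breve c$, respectively. Let $\theta=\log\breve c-\log c$ and $A\in\R^{m\times d}$. The following are equivalent.
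\begin{enumerate}
\item[(i)] $Ag\ge0$ for every $g\in\G$ with $\inn{\theta,g}>0$.
\item[(ii)] $\pi_z\pA\breve\pi_z$ for all admissible kinetics and all $z\in\Z_+^d$.
\item[(iii)] $M_z\pA\breve M_z$ for all admissible kinetics and all $z\in\Z_+^d$.
\end{enumerate}
\end{theorem}

The inequality $\inn{\theta,g}>0$ says that the equilibrium constant $c^g$ of the overall reaction $g$ has increased. Thus Theorem \ref{thm:tilt} is a form of Le Chatelier's principle that is valid for many coupled reactions and at any copy number.

We turn to initial conditions. For $a\in\Z^d$, let $\W_a$ be the finite set of $\sqsubseteq$-minimal elements of $a+\LL$.

\begin{theorem}\label{thm:initial}
Consider a network with complex-balanced rate constants, a vector $a\in\Z^d$ and a matrix $A\in\R^{m\times d}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Aw\ge0$ for every $w\in\W_a$.
\item[(ii)] $\pi_z\pA\pi_{z+a}$ for all admissible kinetics and all $z$ with $z,z+a\in\Z_+^d$.
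\item[(iii)] $M_z\pA M_{z+a}$ for all admissible kinetics and all $z$ with $z,z+a\in\Z_+^d$.
\end{enumerate}
For the addition of a single molecule,
\begin{equation}\label{eq:We}
\W_{e_i}\subseteq\{e_i\}\cup\{e_i-g:\ g\in\G,\ g_i>0\}.
\end{equation}
\end{theorem}

Theorems \ref{thm:tilt} and \ref{thm:initial} are proved in Sections \ref{sec:prooftilt} and \ref{sec:proofinitial}.

\begin{remark}
Necessity in Theorems \ref{thm:rate} and \ref{thm:tilt} is not caused by degenerate initial conditions. If a move $g$ violates (i), the proofs give a violation of (iii) for each $z\ge g^-$.
\end{remark}

\subsection{Mass Action Kinetics and the Deterministic Model}

Let $\gamma=\max_{g\in\G}\norm{g}$. For unimodular networks, $\gamma=1$.

\begin{theorem}\label{thm:accuracy}
Consider a network with mass action kinetics and complex-balanced rate constants. Let $z\in\Z_+^d$, and let $X$ have distribution $\pi_z$. Then
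\begin{equation}\label{eq:cov}
|\Cov(X_i,X_j)|\le\gamma\,(M_z)_i\qquad\text{for all }1\le i,j\le d.
\end{equation}
If $z+\Ls$ contains a positive point, then also
\begin{equation}\label{eq:accuracy}
\norm{M_z-\xi_z}\le d^2\gamma^3 .
\end{equation}
\end{theorem}

The constants do not depend on $\kappa$ or $z$, and hence not on the volume. In particular, the bounds remain valid when some species are abundant and others are rare. We use \eqref{eq:accuracy} to relate the monotonicity properties of the two models.

\begin{theorem}\label{thm:transfer}
In the setting of Theorem \ref{thm:rate}, consider the following further statements.
\begin{enumerate}
\item[(iv)] Under mass action kinetics, $M_z\pA\breve M_z$ for all $\kappa<_r\breve\kappa$ and all $z\in\Z_+^d$.
\item[(v)] $\xi_z\pA\breve\xi_z$ for all $\kappa<_r\breve\kappa$ and all $z\in(0,\infty)^d$.
\item[(vi)] $Ag\ge0$ for every circuit $g\in\G_r$.
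\end{enumerate}
Then $(iii)\Rightarrow(iv)\Rightarrow(v)\Leftrightarrow(vi)$. If every elementary move is a circuit, and in particular if the network is unimodular, then (i)--(vi) are all equivalent.
\end{theorem}

For such networks, a direction of response that holds for all parameters in the rate equations therefore holds for the entire stationary distribution, at every copy number. Example \ref{ex:oligomer} shows that the hypothesis on the moves cannot be dropped. Both theorems are proved in Section \ref{sec:proofdet}.

\subsection{A Correlation Inequality}

Write $\nabla_gf(x)=f(x+g)-f(x)$. For $G,S\subseteq\Z^d$, we call two functions $f,h:S\to\R$ \textbf{$G$-concordant} on $S$ if
\[
\nabla_gf(x)\,\nabla_gh(x')\ge0\qquad\text{whenever }g\in G\text{ and }x,\,x+g,\,x',\,x'+g\in S .
\]

\begin{theorem}\label{thm:corr}
Let $\mu$ be a probability distribution on $\Z_+^d$ and let $G\subseteq\Z^d$. Suppose that for each $D\in\Z^d\setminus(G\cup\{0\})$ there is a vector $u=u(D)\in\Z^d\setminus\{0,D\}$ such that
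\begin{equation}\label{eq:split}
\mu(x)\,\mu(x+D)\le\mu(x+u)\,\mu(x+D-u)\qquad\text{for all }x\in\Z^d .
\end{equation}
If $f,h\in L^2(\mu)$ are $G$-concordant on the support of $\mu$, then $\Cov_\mu(f,h)\ge0$.
\end{theorem}

\begin{remark}
The choice $G=\Z_+^d\cup(-\Z_+^d)$ and $u(D)=D^+$ gives the FKG inequality. For independent log-concave variables conditioned on their sum, one can take $G=\{e_i-e_j:i\ne j\}$, and this gives their negative association \cite{JDP}. When balls are thrown independently into urns, with each urn load conditioned to lie in an interval, an elementary move of the assignment transfers at most one unit of load between two urns. Lemma \ref{lem:graver} below thus also recovers the conditional negative association of competing urns, due to Kahn \& Neiman \cite{KahnNeiman} for identical balls and to Chan \cite{Chan} in general.
\end{remark}

\section{Examples}
\label{sec:examples}

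All networks in this section are weakly reversible and have deficiency zero.

\begin{example}\textbf{Enzyme kinetics.}
Consider $\mathrm S+\mathrm E\rightleftharpoons\mathrm{SE}\rightleftharpoons\mathrm P+\mathrm E$, with the species ordered as $\mathrm S,\mathrm P,\mathrm E,\mathrm{SE}$. The chain is irreducible on $\X_z$ whenever some enzyme is present. The elementary moves are
\[
\pm(-1,0,-1,1),\qquad\pm(0,1,1,-1),\qquad\pm(-1,1,0,0).
\]
For $r=(\mathrm{SE}\to\mathrm P+\mathrm E)$, the only $r$-cut is $T=\{\mathrm P+\mathrm E\}$, and $\Phi_T(g)=g_2$. Hence $\G_r=\{(0,1,1,-1),(-1,1,0,0)\}$, and Theorem \ref{thm:rate} applies with $A=\operatorname{diag}(-1,1,1,-1)$. Faster catalysis shifts the joint stationary distribution toward more product and free enzyme, and toward less substrate and bound enzyme.
\end{example}

\begin{example}\textbf{Receptor--ligand networks with kinetic proofreading.}\label{ex:binding}
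Take any finite bipartite graph with sides $V_1$ and $V_2$. There is a receptor $\mathrm R_i$ for each $i\in V_1$ and a ligand $\mathrm L_j$ for each $j\in V_2$. Fix $N\ge0$, and for each edge $ij$ include the reactions of McKeithan's model \cite{McKeithan}:
\[
\mathrm R_i+\mathrm L_j\to\mathrm C_{ij}^0\to\mathrm C_{ij}^1\to\cdots\to\mathrm C_{ij}^N,\qquad
\mathrm C_{ij}^k\to\mathrm R_i+\mathrm L_j\quad(0\le k\le N).
\]
For $N=0$ this is reversible binding. For $N\ge1$ there is no detailed balance. The chain is irreducible on each $\X_z$, because every state communicates with the fully dissociated one.

Add a root $o$ to the graph. Represent $\mathrm R_i$ by an arc $i\to o$, $\mathrm L_j$ by an arc $o\to j$, and each $\mathrm C_{ij}^k$ by an arc $i\to j$. The conservation laws identify $\LL$ with the integer circulations in this multigraph. The network is unimodular, and $\G$ consists of the signed simple cycles. A simple cycle through a vertex other than $o$ uses exactly two arcs there, with entries $+1$ and $-1$.

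\textbf{Rate constants.} The binding reaction of the edge $ij$ has the single cut $\{\mathrm C_{ij}^0,\dots,\mathrm C_{ij}^N\}$. A move in $\G_r$ has entry $+1$ on one of these species and $0$ on the others. Its remaining arc at $i$ and its remaining arc at $j$ then have entry $-1$. By Theorem \ref{thm:rate}, faster binding jointly raises all the $\mathrm C_{ij}^k$ and lowers every other species that contains $\mathrm R_i$ or $\mathrm L_j$.

The step $\mathrm C_{ij}^{k-1}\to\mathrm C_{ij}^k$ has two cuts. One is $\{\mathrm C_{ij}^k,\dots,\mathrm C_{ij}^N\}$, and the other is the whole linkage class without $\mathrm C_{ij}^{k-1}$. Speeding up this step lowers $\mathrm C_{ij}^{k-1}$ and raises $\mathrm C_{ij}^l$ for $l\ge k$. Here $\G_r$ contains both the formation of $\mathrm C_{ij}^k$ from free molecules and the dissociation of $\mathrm C_{ij}^{k-1}$. By Theorem \ref{thm:transfer}, the effect on free $\mathrm R_i$ has no fixed sign, even under mass action.

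\textbf{Initial conditions.} By \eqref{eq:We}, a minimal vector for the addition of one $\mathrm R_i$ changes exactly one free species. It either adds a free receptor or removes a free ligand. By Theorem \ref{thm:initial}, adding a receptor jointly raises all free receptors and lowers all free ligands. The symmetric statement holds for adding a ligand.

\textbf{No pathwise comparison exists.} Take $N=0$, one receptor and two ligands, with one molecule of each. Let $k_1,k_2$ be the binding rates and $k_{-1},k_{-2}$ the unbinding rates. Let $p(\tau)$ be the probability that the receptor, initially free, is free at time $\tau$. If $k_{-2}=0$, the second ligand binds exactly once, so $\int_0^\infty p(\tau)\,d\tau=1/k_2$ for every $k_1$. Also $p'(0)=-k_1-k_2$. Raising $k_1$ therefore lowers $p$ at small times and strictly raises it at some later time. By continuity, this persists for small $k_{-2}>0$. So the stationary decrease of the free receptor cannot be obtained by ordering the paths from this initial state.

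\textbf{First passage times under fast binding.} Our results can be combined with those of \cite{Campos} to treat transient behavior. Take $N=0$. Suppose that molecules of each type $v\in V_1\cup V_2$ are produced at rate $\alpha_v$. Each decays at rate $\delta_v$ when free and at rate $\delta_v'\ge\delta_v$ when bound, releasing its partner. When binding is fast, the usual averaged model \cite{KangKurtz} is the non-explosive chain of totals $b=(b_v)$ with transitions
\[
b\to b+e_v\ \text{ at rate }\alpha_v,\qquad b\to b-e_v\ \text{ at rate }\delta_v'b_v-(\delta_v'-\delta_v)F_v(b).
\]
Here $F_v(b)$ is the stationary mean number of free molecules of type $v$ in the binding network with totals $b$. We have shown that $F_v$ is non-decreasing in the totals on the side of $v$ and non-increasing in the other totals.

Let $A$ be diagonal with entries $1$ on $V_1$ and $-1$ on $V_2$, and form a second chain by raising $\alpha_i$ for some $i\in V_1$. Suppose that $b\pA\breve b$ and $b_v=\breve b_v$. The jump that raises $(Ab)_v$ is then at least as fast for the second chain at $\breve b$ as for the first chain at $b$, and the opposite jump is at most as fast. These are the hypotheses of \cite[Theorem 3.2]{Campos}. Hence the averaged chains, started from a common state, have a $\pA$-ordered coupling, in which the second chain reaches any increasing set no later than the first.
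\end{example}

\begin{example}\textbf{Reversal of a deterministic response.}\label{ex:oligomer}
Consider monomers, dimers and trimers with mass action kinetics,
\[
2\mathrm S_1\underset{\kappa_2}{\overset{\kappa_1}{\rightleftharpoons}}\mathrm S_2,\qquad
\mathrm S_1+\mathrm S_2\underset{\kappa_4}{\overset{\kappa_3}{\rightleftharpoons}}\mathrm S_3 .
\]
For $r=(\mathrm S_3\to\mathrm S_1+\mathrm S_2)$, the set $\G_r$ consists of the elementary moves with $g_3<0$. Its circuits are $(3,0,-1)$ and $(0,3,-2)$. By Theorem \ref{thm:transfer}, the deterministic monomer level is non-decreasing in $\kappa_4$ for all parameters.

However, $\G_r$ also contains $(-1,2,-1)$, and this move affects the stochastic model. The states of total mass four are $(4,0,0)$, $(2,1,0)$, $(0,2,0)$ and $(1,0,1)$. For $\kappa_1=2\kappa_2$ we may take $c=(1,2,c_3)$ with $c_3=2\kappa_3/\kappa_4$. The four weights in \eqref{eq:product} are $1/24$, $1$, $2$ and $c_3$, so the mean monomer count is
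\[
\frac{52+24c_3}{73+24c_3}.
\]
This is strictly decreasing in $\kappa_4$, although the reaction $r$ produces monomers.
\end{example}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:corr}}

Fix $G$ and the map $D\mapsto u(D)$. Let $\mathcal P$ be the set of all functions $\nu:\Z^d\to\R_+$ that satisfy the inequalities \eqref{eq:split} for this map. The set $\mathcal P$ is closed under pointwise products and positive scalar multiples. It is also closed under the reflections $\nu\mapsto\nu(b-\cdot)$, $b\in\Z^d$, because \eqref{eq:split} for the reflected function at $x$ is \eqref{eq:split} for $\nu$ at $b-x-D$. Consequently, if $\nu\in\mathcal P$, then its \textbf{fold}
\[
\nu_b(x)=\nu(x)\,\nu(b-x)
\]
belongs to $\mathcal P$. The fold is \textbf{$b$-symmetric}, meaning invariant under $x\mapsto b-x$.

For a $b$-symmetric $\nu$ with finite support $S$ and for $f,h:S\to\R$, define
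\[
E_b(\nu;f,h)=\sum_{x\in S}\nu(x)\,\bigl(f(x)-f(b-x)\bigr)\bigl(h(x)-h(b-x)\bigr).
\]
If $\lambda\ge0$ is finitely supported or supported in $\Z_+^d$, then each fold $\lambda_b$ is finitely supported. Grouping pairs of points by their sum gives
\begin{equation}\label{eq:group}
\sum_{x,x'}\lambda(x)\lambda(x')\bigl(f(x)-f(x')\bigr)\bigl(h(x)-h(x')\bigr)=\sum_{b\in\Z^d}E_b(\lambda_b;f,h),
\end{equation}
whenever the left side converges absolutely. For $\lambda=\mu$ the left side is $2\Cov_\mu(f,h)$. Concordance passes to subsets, so the theorem follows from the next lemma.

\begin{lemma}\label{lem:fold}
Let $\nu\in\mathcal P$ be $b$-symmetric with finite support $S$. If $f,h$ are $G$-concordant on $S$, then $E_b(\nu;f,h)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $b,\nu,f,h$ at once. If $|S|\le1$, the sum is zero. Let $|S|\ge2$ and normalize so that $\max\nu=1$. Put
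\[
\tilde f(x)=f(x)-f(b-x),\qquad\tilde h(x)=h(x)-h(b-x).
\]
If $x,x+g\in S$, then $b-x-g,\,b-x\in S$ and
\[
\nabla_g\tilde f(x)=\nabla_gf(x)+\nabla_gf(b-x-g).
\]
The same holds for $\tilde h$. Hence $\tilde f,\tilde h$ are $G$-concordant on $S$. For $k\ge0$, let
\[
N_k=\sum_{x\in S}\nu(x)^{2^k},\qquad I_k=\sum_{x\in S}\nu(x)^{2^k}\tilde f(x)\tilde h(x).
\]
We must show that $I_0\ge0$.

Apply \eqref{eq:group} to $\lambda=\nu^{2^k}\in\mathcal P$ and $\tilde f,\tilde h$, and call the summation index on the right $b'$. By symmetry, $\sum\lambda\tilde f=\sum\lambda\tilde h=0$, so the left side is $2N_kI_k$. Since $\lambda_b=\lambda^2$, and since $\tilde f$ and $\tilde h$ change sign under $x\mapsto b-x$, the term $b'=b$ equals $4I_{k+1}$. For $b'\ne b$, the support $S\cap(b'-S)$ of $\lambda_{b'}$ is a proper subset of $S$. Otherwise $S=b'-S$, and the barycenter of $S$ would be both $b/2$ and $b'/2$. By induction, all terms with $b'\ne b$ are non-negative. Thus $I_k\ge(2/N_k)I_{k+1}$, and so
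\[
I_0\ge P_kI_k,\qquad\text{where }P_k=\prod_{l=0}^{k-1}\frac2{N_l}.
\]

Let $S^*=\{x:\nu(x)=1\}$ and $I^*=\sum_{x\in S^*}\tilde f(x)\tilde h(x)$. Let $\sigma<1$ bound $\nu$ outside $S^*$. There is a constant $K$ with $|I_k-I^*|\le K\sigma^{2^k}$ for all $k$. Also $0<P_k\le(2/|S^*|)^k\le2^k$. Therefore
\[
I_0\ge P_kI^*-K\,2^k\sigma^{2^k}.
\]
The last term tends to zero. It remains to show that either $P_k\to0$ or $I^*\ge0$. The reflection $x\mapsto b-x$ preserves $S^*$ and has at most one fixed point.

\textbf{Case 1:} $|S^*|\ge3$. Then $P_k\le(2/3)^k\to0$.

\textbf{Case 2:} $|S^*|=1$. Then $S^*=\{b/2\}$, and $I^*=0$.

\textbf{Case 3:} $S^*=\{x,x+D\}$ with $D\ne0$. If $D\notin G$, then \eqref{eq:split} for $\nu$ would make $x+u(D)$ a third point of $S^*$. Hence $D\in G$. The reflection exchanges the two points, so $I^*=2\nabla_Df(x)\nabla_Dh(x)\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tilt}}
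\label{sec:prooftilt}

We need one lemma for sufficiency and one for necessity.

\begin{lemma}\label{lem:graver}
Let $\LL$ be any subgroup of $\Z^d$, with set of elementary moves $\G$. Let $\mu$ be a probability distribution proportional to $\prod_i\phi_i(x_i)$ on $(z+\LL)\cap\Z_+^d$, where the $\phi_i$ are log-concave. If $f,h\in L^2(\mu)$ are $\G$-concordant on the support of $\mu$, then $\Cov_\mu(f,h)\ge0$.
\end{lemma}

\begin{proof}
We check \eqref{eq:split} with $G=\G$. If $D\notin\LL$, the left side is zero and any $u$ will do. If $D\in\LL\setminus(\G\cup\{0\})$, choose $u\in\LL\setminus\{0,D\}$ with $u\sqsubseteq D$. For $x\in z+\LL$, all four points in \eqref{eq:split} lie in $z+\LL$. The numbers $x_i+u_i$ and $x_i+D_i-u_i$ lie between $x_i$ and $x_i+D_i$ and have the same sum as these two. Log-concavity gives
\[
\phi_i(x_i)\phi_i(x_i+D_i)\le\phi_i(x_i+u_i)\phi_i(x_i+D_i-u_i).
\]
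Multiply over $i$ and apply Theorem \ref{thm:corr}.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $w,z\in\Z^d$ with $z\ge w^-$, and let $B=\{z+u:u\in\Z^d,\ u\sqsubseteq w\}$. There are admissible kinetics $\rho^\eps$, $0<\eps\le1$, with the following property. If $\kappa$ is complex balanced at $c$ and $\X_{z'}\cap B\ne\emptyset$, then, as $\eps\to0$, $M_{z'}$ converges to the mean of the distribution proportional to $c^x$ on $\X_{z'}\cap B$.
\end{lemma}

\begin{proof}
We have $B=\{x\in\Z^d:p\le x\le p'\}$ with $p=z-w^-\ge0$ and $p'=z+w^+$. Let $\rho_i^\eps(n)$ equal $\eps$ for $1\le n\le p_i$, equal $1$ for $p_i<n\le p_i'$, and equal $(n-p_i')/\eps$ for $n>p_i'$. Then
\[
\eps^{p_i}\phi_i(n)=c_i^n\,\frac{\eps^{(p_i-n)^++(n-p_i')^+}}{\bigl((n-p_i')^+\bigr)!}.
\]
This tends to $c_i^n\one_{\{p_i\le n\le p_i'\}}$ and is bounded by its value at $\eps=1$. The claim follows by dominated convergence.
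\end{proof}

Assume (i) of Theorem \ref{thm:tilt}, and let $\Gamma$ be increasing. The functions $f=\one_\Gamma$ and $h=\inn{\theta,\cdot}$ are $\G$-concordant on $\X_z$. Indeed, $\nabla_gh=\inn{\theta,g}$. If this is positive, then $Ag\ge0$ and so $\nabla_gf\ge0$. If it is negative, the same argument for $-g$ gives $\nabla_gf\le0$.

For $0\le\tau\le1$, let $\pi^\tau(x)\propto e^{\tau\inn{\theta,x}}\pi_z(x)$. Then $\pi^0=\pi_z$ and $\pi^1=\breve\pi_z$, and Lemma \ref{lem:graver} applies to each $\pi^\tau$. Since all exponential moments are finite,
\[
\frac{d}{d\tau}\pi^\tau(\Gamma)=\Cov_{\pi^\tau}(f,h)\ge0 .
\]
This proves (ii), which implies (iii).

Assume (iii), and let $g\in\G$ have $\inn{\theta,g}>0$. Take any $z\ge g^-$ and apply Lemma \ref{lem:trap} with $w=g$. By minimality of $g$, $\X_z\cap B=\{z,z+g\}$. Hence
\[
\breve M_z-M_z\longrightarrow\Bigl(\frac{\breve c^{\,g}}{1+\breve c^{\,g}}-\frac{c^g}{1+c^g}\Bigr)g\qquad\text{as }\eps\to0 .
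\]
The coefficient is positive because $\breve c^{\,g}>c^g$. Thus $Ag\ge0$, which is (i). \qed

\begin{remark}\label{rem:classes}
The proof that (i) implies (ii) also applies to the restrictions of $\pi_z$ and $\breve\pi_z$ to a single closed class $\X\subseteq\X_z$, provided that $\G$ is enlarged. One must add each $D\in\LL\setminus\{0\}$ for which no $u\sqsubseteq D$ other than $0$ and $D$ has the property that $x,x+D\in\X$ implies $x+u,\,x+D-u\in\X$. Nothing is added if $\X$ is the intersection of $\X_z$ with a product of intervals. We do not claim that the enlarged condition is necessary.
\end{remark}

\subsection{Proof of Theorem \ref{thm:rate}}
\label{sec:proofrate}

By (F1), Theorem \ref{thm:tilt} applies to every pair $\kappa<_r\breve\kappa$. By (F2), the number $\inn{\theta,g}$ for $g\in\Ls$ does not depend on the choice of $c$ and $\breve c$. It therefore suffices to prove the following lemma.

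\begin{lemma}\label{lem:cut}
Consider a weakly reversible network of deficiency zero, a reaction $r=(s\to t)$ and a vector $g\in\Ls$. There is a pair $\kappa<_r\breve\kappa$ with $\inn{\theta,g}>0$ if and only if $\Phi_T(g)>0$ for some $r$-cut $T$.
\end{lemma}

\begin{proof}
Let $C$ be the linkage class of $r$. Given $\kappa<_r\breve\kappa$, put $\delta=\breve\kappa_r-\kappa_r$ and $U(y)=e^{\inn{\theta,y}}=\breve c^{\,y}/c^y$. Let $q(y,w)=\kappa_{w\to y}c^w$ if $w\to y$ is a reaction, and $q(y,w)=0$ otherwise. The Markov chain on $\Cs$ with jump rates $q$ follows the reactions backward, and it is irreducible on each linkage class. Subtracting $U(y)$ times \eqref{eq:cb} for $\kappa$ from \eqref{eq:cb} for $\breve\kappa$ gives
\begin{equation}\label{eq:harmonic}
\sum_wq(y,w)\bigl(U(w)-U(y)\bigr)=\delta\,c^s\,U(s)\bigl(\one_{\{y=s\}}-\one_{\{y=t\}}\bigr).
\end{equation}
So $U$ is harmonic for this chain outside $\{s,t\}$. It is therefore constant on each linkage class other than $C$. On $C$ we have $U=U(s)+(U(t)-U(s))H$, where $H(y)$ is the probability that the chain started at $y$ hits $t$ before $s$. Equation \eqref{eq:harmonic} at $y=s$ now yields
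\[
\frac{U(t)}{U(s)}=1+\beta\delta,\qquad\text{where }\ \beta=\frac{c^s}{\sum_wq(s,w)H(w)}\in(0,\infty).
\]
Neither $H$ nor $\beta$ depends on $\delta$. With $\eta$ as in \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:levels}
\inn{\theta,g}=\sum_{y\in C}\eta_y\log\bigl(1+\beta\delta H(y)\bigr)
=\int_0^1\Phi_{T_\lambda}(g)\,\frac{\beta\delta}{1+\beta\delta\lambda}\,d\lambda,
\end{equation}
where $T_\lambda=\{y\in C:H(y)>\lambda\}$.

Each $T_\lambda$ with $0<\lambda<1$ is an $r$-cut. To see this, let $y\in T_\lambda$. If the chain could not go from $y$ to $t$ within $T_\lambda$, then optional stopping at its exit time from $T_\lambda$ would give $H(y)\le\lambda$. So such a path exists, and its reversal is a path of reactions from $t$ to $y$. Likewise, if $y\in C\setminus T_\lambda$ and the chain could not go from $y$ to $s$ within $C\setminus T_\lambda$, we would get $H(y)>\lambda$. It follows from \eqref{eq:levels} that $\inn{\theta,g}>0$ implies $\Phi_T(g)>0$ for some $r$-cut $T$.

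Conversely, let $T$ be an $r$-cut with $\Phi_T(g)>0$. Choose a spanning tree of $T$ directed away from $t$, and a spanning tree of $C\setminus T$ directed away from $s$. For each reaction $w\to y$, let $q^\eps(y,w)=1$ if the reaction belongs to one of these trees, and $q^\eps(y,w)=\eps$ otherwise. Let $\psi$ be a positive invariant measure on $\Cs$ for the jump rates $q^\eps$, and set
\[
\kappa_{w\to y}=\psi(y)\,q^\eps(y,w).
\]
The invariance of $\psi$ is exactly \eqref{eq:cb} at $c=(1,\dots,1)$. The resulting rates $q$ have the same jump chain as $q^\eps$. With probability tending to one as $\eps\to0$, this chain follows the tree containing its starting point to the root, so $H\to\one_T$. Fix $\eps$ so small that $\sum_{y\in C}\eta_yH(y)>0$. The first equality in \eqref{eq:levels} then gives $\inn{\theta,g}>0$ for small $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:initial}}
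\label{sec:proofinitial}

\begin{lemma}\label{lem:two}
Let $z,a\in\Z^d$ be such that $\X_z$ and $\X_{z+a}$ are non-empty. Let $f_0\in L^2(\pi_z)$ and $f_1\in L^2(\pi_{z+a})$ satisfy $f_0(x)\le f_1(x+w)$ whenever $w\in\W_a$, $x\in\X_z$ and $x+w\in\X_{z+a}$. Then $\sum_x\pi_z(x)f_0(x)\le\sum_x\pi_{z+a}(x)f_1(x)$. In particular, $M_{z+a}-M_z$ lies in the convex hull of $\W_a$.
\end{lemma}

\begin{proof}
Let $\LL'=\{(u+na,n):u\in\LL,\ n\in\Z\}\subseteq\Z^{d+1}$. On the non-negative points of $(z,0)+\LL'$, let $\mu(x,n)\propto\one_{\{0,1\}}(n)\prod_i\phi_i(x_i)$. Given $n\in\{0,1\}$, the conditional distribution of $x$ is $\pi_{z+na}$.

Put $f(x,n)=f_n(x)$ and $h(x,n)=n$. An elementary move of $\LL'$ that changes $h$ within the support of $\mu$ has the form $\pm(w,1)$ with $w\in a+\LL$. Its minimality forces $w\in\W_a$. So $f$ and $h$ are concordant, and Lemma \ref{lem:graver} gives $\Cov_\mu(f,h)\ge0$. This is the first claim.

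For $\zeta\in\R^d$, take $f_1=\inn{\zeta,\cdot}$ and $f_0=\inn{\zeta,\cdot}+\min_{w\in\W_a}\inn{\zeta,w}$. This gives $\inn{\zeta,M_{z+a}-M_z}\ge\min_{w\in\W_a}\inn{\zeta,w}$ for every $\zeta$, which is the second claim.
\end{proof}

If (i) holds and $\Gamma$ is increasing, Lemma \ref{lem:two} with $f_0=f_1=\one_\Gamma$ gives (ii), which implies (iii).

Assume (iii), and let $w\in\W_a$. Apply Lemma \ref{lem:trap} with $z=w^-+a^-$, so that $z,z+a\in\Z_+^d$. Let $u\sqsubseteq w$. The point $z+u$ lies in $\X_{z+a}$ exactly when $u\in a+\LL$, that is, when $u=w$. It lies in $\X_z$ exactly when $w-u\in a+\LL$. Since $w-u\sqsubseteq w$, this means $u=0$. Hence $M_{z+a}-M_z\to w$ as $\eps\to0$, and $Aw\ge0$.

Finally, we prove \eqref{eq:We}. Let $w\in\W_{e_i}$. If $w_i\ge1$, then $e_i\sqsubseteq w$ and so $w=e_i$. Otherwise, $D=e_i-w\in\LL$ has $D_i\ge1$. By repeated splitting, $D$ is a sum of elementary moves $g\sqsubseteq D$, and one of them has $g_i\ge1$. For this move $e_i-g\sqsubseteq w$, so $w=e_i-g$. \qed

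\subsection{Proofs of Theorems \ref{thm:accuracy} and \ref{thm:transfer}}
\label{sec:proofdet}

Since $\Ls$ is spanned by $\LL$, each non-zero vector of $\Ls$ with minimal support is a multiple of a circuit. The decomposition theorem of Rockafellar \cite{Rockafellar} therefore says that every $u\in\Ls$ can be written as
\begin{equation}\label{eq:conformal}
u=\sum_{k=1}^n\alpha_kg^k,\qquad n\le d,\quad\alpha_k>0,\quad g^k\text{ a circuit},\quad\alpha_kg^k\sqsubseteq u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:accuracy}]
Let $b\in\Z^d$ be such that $\X_b$ and $\X_{b-e_i}$ are non-empty. By Lemma \ref{lem:two} and \eqref{eq:We},
\begin{equation}\label{eq:lipschitz}
\norm{M_b-M_{b-e_i}}\le\gamma,\qquad\norm{M_{b-e_i}+e_i-M_b}\le\gamma .
\end{equation}
If $(M_z)_i=0$, then \eqref{eq:cov} is trivial. Otherwise, since $\pi_z(x)\propto c^x/x!$, the distribution $x_i\pi_z(x)/(M_z)_i$ is $\pi_{z-e_i}$ shifted by $e_i$. Hence
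\[
\Cov(X_i,X_j)=(M_z)_i\,(M_{z-e_i}+e_i-M_z)_j ,
\]
and \eqref{eq:cov} follows from \eqref{eq:lipschitz}.

For \eqref{eq:accuracy}, write $\xi=\xi_z$. By (F2), replacing $c$ by $\xi$ in \eqref{eq:product} changes none of the distributions $\pi_b$. Let $Z(b)=\sum_{x\in\X_b}\xi^x/x!$, which depends only on the coset $b+\LL$. If $Z(b)>0$, then
\begin{equation}\label{eq:ratio}
\frac{Z(b-e_i)}{Z(b)}=\frac{(M_b)_i}{\xi_i}.
\end{equation}
Decompose $M_z-\xi\in\Ls$ as in \eqref{eq:conformal}. It suffices to show that each term $\alpha g$ has $\alpha\le d\gamma^2$. Suppose that $\alpha>d\gamma^2$. Note that $(M_z)_i\ge\xi_i+\alpha$ if $g_i>0$, and $(M_z)_i\le\xi_i-\alpha$ if $g_i<0$.

Go from $z$ to $z-g^+$ by subtracting one basis vector at a time. There are at most $d\gamma$ steps. As long as $Z$ has stayed positive, \eqref{eq:lipschitz} shows that the current point $b$ satisfies $\norm{M_b-M_z}<\alpha$. If $e_i$ is subtracted next, then $(M_b)_i>\xi_i$, and $Z$ strictly increases by \eqref{eq:ratio}. Thus $Z(z-g^+)\ge Z(z)>0$, and the first inequality is strict unless $g^+=0$.

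Since $g\in\LL$, we have $Z(z-g^-)=Z(z-g^+)>0$. Hence $\X_b$ is non-empty for every $b\ge z-g^-$. Going from $z$ to $z-g^-$ in the same way, we find $(M_b)_i<\xi_i$ at every step. Thus $Z(z-g^-)\le Z(z)$, strictly unless $g^-=0$. As $g\ne0$, we conclude that $Z(z-g^-)<Z(z-g^+)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Statement (iv) is a special case of (iii), and (vi) coincides with (i) when all elementary moves are circuits. Let (v$'$) be statement (v) for rational $z$ only. We show that (iv) implies (v$'$), that (v$'$) implies (vi), and that (vi) implies (v).

For $\omega\in(0,\infty)^d$, divide each $\kappa_{y\to y'}$ and $\breve\kappa_{y\to y'}$ by $\omega^y$. This rescaling multiplies $c$ and $\breve c$ componentwise by $\omega$. It preserves both $\theta$ and the relation $<_r$. We also note that, by (F2),
\begin{equation}\label{eq:birch}
\inn{\log\breve\xi_z-\log\xi_z,\,u}=\inn{\theta,u}\qquad\text{for all }u\in\Ls .
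\end{equation}

Assume (iv), and let $z>0$ be rational. Take integers $n\to\infty$ with $nz\in\Z^d$, and rescale with $\omega=(n,\dots,n)$. The equilibria in $nz+\Ls$ become $n\xi_z$ and $n\breve\xi_z$. By \eqref{eq:accuracy}, they stay within a fixed distance of the corresponding stationary means, which are ordered. Dividing by $n$ gives (v$'$).

Assume (v$'$), and let $g\in\G_r$ be a circuit. By Lemma \ref{lem:cut}, choose $\kappa<_r\breve\kappa$ with $\inn{\theta,g}>0$. For rational $\eps\in(0,1)$, let $z_i=1$ on the support of $g$ and $z_i=\eps$ elsewhere. Rescale so that $c=z$. Then $\xi_z=z$, and $u=\breve\xi_z-z\in\Ls$ satisfies $Au\ge0$. By \eqref{eq:birch},
\[
\sum_{i=1}^du_i\bigl(\log(1+u_i/z_i)-\theta_i\bigr)=0 .
\]
The $i$th term is at least $-|\theta_iu_i|$, and it is negative only if $|u_i|\le e^{|\theta_i|}$. So the terms are bounded below, and hence above, uniformly in $\eps$. Together with $u_i>-z_i$, this shows that $u$ is bounded and that $u_i\to0$ outside the support of $g$ as $\eps\to0$. Since $g$ is a circuit, $u\to\alpha g$ along a subsequence, for some $\alpha\in\R$. Equation \eqref{eq:birch} also gives
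\[
\sum_{i:\,g_i\ne0}g_i\log(1+u_i)=\inn{\theta,g}>0\qquad\text{for every }\eps .
\]
If $\alpha\le0$, each term on the left would have a non-positive upper limit. So $\alpha>0$, and $Ag\ge0$. This proves (vi).

Assume (vi), and decompose $\breve\xi_z-\xi_z$ as in \eqref{eq:conformal}. On its support, each $g^k$ has the same signs as $\log\breve\xi_z-\log\xi_z$. So $\inn{\theta,g^k}>0$ by \eqref{eq:birch}, and $g^k\in\G_r$ by Lemma \ref{lem:cut}. Thus $Ag^k\ge0$ for every $k$, and (v) follows.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have characterized the stochastic orderings of product-form stationary distributions that hold for all initial conditions and all admissible kinetics. The conditions are finite. For a single rate constant in a weakly reversible network of deficiency zero, they involve only the stoichiometry and the reaction graph. The stochastic model is governed by all elementary moves and the deterministic model by the circuits, which explains both their agreement for unimodular networks and the reversal in Example \ref{ex:oligomer}.

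Several questions remain. If only mass action kinetics is allowed and some elementary moves are not circuits, Theorems \ref{thm:rate} and \ref{thm:transfer} give a sufficient and a necessary condition that may differ. We also have no exact criterion for individual closed classes of a reducible $\X_z$. Finally, Theorem \ref{thm:corr} does not require a product form, so it would apply beyond complex balance wherever \eqref{eq:split} can be verified for a stationary distribution.

\end{document}
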